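# Quantum Cover Charge: The Cost of Hiding Encodings in Quantum Neural Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum neural network (QNN) sent to a third-party cloud exposes the way it encodes its data. Upadhyay and Ghosh identified which of five encodings a circuit uses with ≈95% accuracy, and lowered this to ≈42% with an obfuscation layer that adds ≈8.5% depth. This work improves both figures, with proofs. Two circuits that share their trainable part reveal the encoding with probability 1, under that layer and under every other obfuscation that preserves the circuit's unitary. In response, we give a decoy defense that adds no gates to the user's circuits and holds every adversary to accuracy $1/k$ at $k\le5$ times the executions. For models that begin with a secret random $R_z$ layer, the bound improves to 40% at $k=2$ and to the chance level of 20% at $k=4$. Our main result is that these costs are optimal among defenses that use the trainable circuit as a subroutine, even adaptively, in superposition, or through its inverse, conjugate and transpose. With $c$ calls per requested shot, the best achievable bound on the adversary's accuracy is $1/\min(\lfloor c\rfloor,5)$, or $4/(5\min(\lfloor c\rfloor,4))$ with the secret layer, up to terms exponentially small in the number of qubits.

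## I. Introduction

Quantum machine learning models are usually trained and queried on rented hardware. The provider reads every circuit it runs, including the part that loads the user's data. Knowing the encoding is the first step toward extracting those data.

Upadhyay and Ghosh [1] trained a classifier on transpilation artifacts to separate basis, amplitude, $R_x$, $R_y$ and $R_z$ encodings, and reached ≈95% accuracy. Their defense inserts a random layer followed by its inverse. The trained classifier then scores ≈42%, whereas random guessing scores 20%.

**Motivation:** The failure of one classifier does not limit a provider that knows the defense. A user needs a bound that holds against every adversary, and needs to know the least that such a bound can cost.

**Contributions:** We (a) give an attack that uses two circuits and no training, and is correct with probability 1 against every unitary-preserving obfuscation, (b) give a two-shot hardware version with accuracy at least $1-(3/4)^n$ on $n$ qubits, (c) give a defense that provably reaches chance level without deepening the user's circuits, and (d) prove a matching lower bound for every constant execution budget. In particular, a subroutine-based defense that returns correct shots and does not at least double the number of calls leaves the encoding identifiable with probability tending to 1. With the secret layer, the corresponding figure is 80%. All our results are analytical.

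**Paper organization:** Section II fixes notation and reviews earlier work. Sections III and IV describe the attack and the defense. Section V states and proves the guarantees, and Section VI concludes.

## II. Background

### A. Quantum Neural Network (QNN)

Let $d=2^n$. On input $x$, a QNN applies an encoder $U(x)$ to $|0^n\rangle$, applies a parameterized quantum circuit (PQC) with unitary $V$, and measures in the computational basis.

A *job* consists of $m$ independent inputs, each run for $S$ shots with the same $V$. An example is a mini-batch. We write $N=mS$. For each distinct encoded state $\psi$ in the job, up to phase, $s_\psi$ is the number of shots requested on it, so $\sum_\psi s_\psi=N$.

### B. Data Encoding

We use the five classes of [1], with its distributions for angles and amplitudes. The class label $a$ is uniform, and the PQC is independent of the label and the inputs.

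1. *Basis encoding:* $U(x)=\bigotimes_i X^{x_i}$, where we take the bits to be independent and uniform.
2. *Angle encoding (three classes):* $U(x)=\bigotimes_i R(x_i)$ with $R\in\{R_x,R_y,R_z\}$ and independent angles uniform in $[0,2\pi)$.
3. *Amplitude encoding:* $x$ is a Haar-random state, and $U(x)$ is any unitary, chosen as a function of $x$, that prepares it.

### C. Related works

Inserted identities are a common obfuscation [1], [2], as are output bit flips [3]. Muyleang et al. [4] find that compilation removes much of the disguise of several such schemes. Punch et al. [5] infer algorithm families from circuit metadata alone. Decoy circuits are not new: Bernardi et al. [6] evaluate them experimentally, and the principle is that of $k$-anonymity [7]. To our knowledge, no earlier work determines the cost of hiding an encoding.

Cryptographic delegation hides more, but it uses quantum communication [8] or homomorphic encryption [9]. Complexity-theoretic evidence weighs against information-theoretic blindness for classical clients [10]. Our lower bound concerns a single hidden label, and is closer in spirit to the bound for single-server private information retrieval [11].

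Our attack borrows the composition of one circuit with the inverse of another from kernel estimation [12], and it uses the product test of [13]. Our lower bound uses the polynomial method [14] and Stein-type integration by parts on the unitary group (cf. [15]). Kretschmer [16] showed that few queries to a random unitary cannot produce a string with a noticeably better cross-entropy score than an honest sample. Bhateja et al. [17] made that result tight. We need a version of it, with a weaker error term, together with a different fact: the scores on nearly orthogonal inputs draw on one budget of calls, whose division the provider can compute.

## III. Threat model

### A. Basic Idea

An obfuscation can erase the gate patterns of an encoder. If it preserves the unitary, however, the PQC cancels when one submitted circuit is followed by the inverse of another. What remains depends only on the two encoders.

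### B. Adversary Capabilities and Assumption

As in [1], the provider sees the submitted circuits and their results. We also assume that (a) it knows the defense and the numbers $n,m,S$, but not the user's random choices, and (b) it can simulate or run circuits of its own. Its *accuracy* is the probability that it outputs $a$.

An obfuscation is *unitary-preserving* if the circuit submitted for input $x_j$ implements
$$C_j=V\,U(x_j)\,\pi_j$$
up to a global phase. Here $\pi_j$ is an unknown permutation of the input qubits, which accounts for layout. This covers the layer of [1], identity insertion and exact resynthesis of the whole circuit. The attack does not need to know $V$ or where it begins.

### C. Attack Process

**1) Cancellation:** Take two circuits of a job and form $W=C_2^\dagger C_1$. Put $\chi=W|0^n\rangle$.

**2) Simulated test:** Compute $\chi$ and $W|+^n\rangle$.

- If $\chi$ is a computational basis state, output *basis* when $W|+^n\rangle\propto|+^n\rangle$, and $R_z$ otherwise.
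- If it is not, output $R_x$ when $\langle\chi|X_1|\chi\rangle=0$. Failing that, output $R_y$ when $\langle\chi|Y_1|\chi\rangle=0$, and *amplitude* otherwise.

For circuits of $g$ one- and two-qubit gates this takes $O(2^ng)$ arithmetic operations, which is small for the 3 to 14 qubits of [1].

**3) Hardware test:** For larger $n$, use two shots. The first prepares $\chi\otimes\chi$ and measures each pair of corresponding qubits in the Bell basis. The second measures $W|+^n\rangle$ in the $X$ basis, and *passes* if every outcome is $+$.

- If some pair gives the singlet, output *amplitude*.
- Otherwise, if some pair gives $(|01\rangle+|10\rangle)/\sqrt2$, output $R_x$ on a pass and $R_y$ on a failure.
- Otherwise, output *basis* on a pass and $R_z$ on a failure.

## IV. Proposed Defense

The defense makes several labels equally consistent with everything the provider sees. It has an integer parameter $k$ and three stages.

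**1) Folding phase (optional):** Suppose the PQC begins with an $R_z$ gate on each qubit, whose angles are uniform, independent of each other and of everything else, and not known to the provider in advance. Since
$$R_y(\theta)|0\rangle\propto R_z(\pi/2)R_x(\theta)|0\rangle,$$
an $R_y$ user can switch to $R_x$ encoding and add $\pi/2$ to those angles. The output states do not change, and only four classes remain. Without folding there are five.

**2) Cover phase:** The user picks a uniformly random set $J$ of $k$ remaining classes that contains its own. For each other class in $J$, it draws a decoy job from that class's input distribution. It submits the $k$ jobs with the same PQC, compiler and shot counts, in a fixed public order of classes.

**3) Selection phase:** The user keeps the results of the real job.

For a training session, each decoy must be a separate training run with its own parameters. Otherwise the updates would reveal which results were used. The guarantee below then holds provided decoy runs are distributed like real runs of their class.

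## V. Results and evaluation

### A. Attack Reliability

**Theorem 1.** Consider any PQC and any unitary-preserving obfuscation. In exact arithmetic, the simulated test has accuracy 1 for every $n\ge1$. On noiseless hardware, the two-shot test has accuracy at least $1-(3/4)^n$ for every $n\ge2$.

*Proof.* We have $W\propto\pi_2^\dagger U(x_2)^\dagger U(x_1)\pi_1$. The states $|0^n\rangle$ and $|+^n\rangle$ and the hardware decision rule are invariant under qubit permutations. The almost-sure statements below hold for all qubits at once. We may therefore drop $\pi_1,\pi_2$.

For basis encoding, $W$ is a product of $X$ gates. For angle encoding, $W\propto\bigotimes_iR(\delta_i)$ with independent uniform $\delta_i$. For amplitude encoding, $\chi$ is Haar random, because $x_1$ is independent of $U(x_2)$.

Thus $\chi$ is a basis state for the basis and $R_z$ classes, and almost surely is not one otherwise. A product of $X$ gates fixes $|+^n\rangle$, while $\bigotimes_iR_z(\delta_i)$ almost surely does not. The Bloch vectors of $\chi$ are $(0,-\sin\delta_i,\cos\delta_i)$ for $R_x$ and $(\sin\delta_i,0,\cos\delta_i)$ for $R_y$. For a Haar state, all Bloch coordinates are almost surely nonzero. This proves the first claim.

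Two copies of a product state never give a singlet. For a Haar state, $\mathbb E(|\chi\rangle\langle\chi|)^{\otimes2}$ is the maximally mixed state on the symmetric subspace. The singlet-free outcomes span a $3^n$-dimensional part of that subspace, so they have probability $2\cdot3^n/(d(d+1))\le2(3/4)^n$.

The outcome $(|01\rangle+|10\rangle)/\sqrt2$ never occurs for a basis state. For $R_x$ and $R_y$ it occurs independently on each pair with probability $\mathbb E\sin^2(\delta_i)/2=1/4$. The second shot always passes for basis and $R_x$. For $R_y$ and $R_z$ it passes with probability $\prod_i\mathbb E\cos^2(\delta_i/2)=2^{-n}$.

The average error is therefore at most $\frac15\left(4(3/4)^n+2\cdot2^{-n}\right)\le(3/4)^n$. ∎

One circuit cannot suffice in general. Suppose the PQC begins with independent Haar-random single-qubit gates, and the compiler merges them with the encoder. The four product encodings then give identically distributed circuits, and the accuracy is at most 40%.

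*With two circuits, the accuracy against the defense of [1] rises from ≈42% to 100%. At 14 qubits, two noiseless shots already give more than 98%.*

### B. Defense Efficacy and Overhead

**Theorem 2.** For every $n$, the defense returns correctly distributed shots, adds no gate to the user's circuits, and uses $kN$ shots. Every adversary has accuracy at most $1/k$ without folding ($k\le5$), and at most $4/(5k)$ with folding ($k\le4$).

*Proof.* Only the accuracy needs an argument. Reveal $J$ to the adversary. Given $J$, the submission consists of one independent job from each class in $J$, whichever of them is real. With folding, adding $\pi/2$ to uniform angles leaves the distribution of the PQC unchanged. In both cases the rest of the adversary's view is independent of $a$ given $J$.

Without folding, each compatible pair $(a,J)$ has probability $1/\big(5\binom4{k-1}\big)$. The accuracy is therefore at most $\binom5k/\big(5\binom4{k-1}\big)=1/k$. With folding, the same count gives $\binom4k/\big(5\binom3{k-1}\big)=4/(5k)$. ∎

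**Table I. Accuracy and overhead**

| Defense | Executions | Depth added to real circuits | Adversary's accuracy |
|---|---|---|---|
| Layer of [1], against its classifier | 1× | ≈8.5% | ≈42%, as reported in [1] |
| Layer of [1], against Theorem 1 | 1× | ≈8.5% | 100% |
| Decoys | 2×, 3×, 4×, 5× | 0 | at most 1/2, 1/3, 1/4, 1/5 |
| Folding and decoys | 1×, 2×, 3×, 4× | 0 | at most 4/5, 2/5, 4/15, 1/5 |

Each decoy has the usual depth of its class, so amplitude decoys are the most expensive.

### C. Optimality of the Overhead

A *wrapper* is a randomized classical client that knows its label and job, and uses the PQC only as a subroutine. It may submit circuits adaptively. These may contain ancillas, measurements, arbitrary gates, and calls to $V,V^\dagger,\overline V,V^T$ or their controlled versions. The adversary sees the *transcript* $\tau$, which lists the circuits, with the calls marked, and their outcomes.

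A wrapper has *cost* $c\ge1$ if it makes at most $q=\lfloor cN\rfloor$ calls, counted over all shots. It returns $s_\psi$ strings for each state $\psi$ of the job. It is *exact* if, for every $V$, they are distributed as the requested shots. Wrappers include the layer of [1], output masks, decoys, and schemes that send a superposition of encodings through one call.

To cover approximate wrappers, let $O_\psi$ be the set of distinct strings returned for $\psi$, and define the cross-entropy score
$$\sigma_\psi=\sum_{y\in O_\psi}\left(d\,|\langle y|V|\psi\rangle|^2-1\right).$$
A wrapper has *fidelity* $F\in[0,1]$ if $\mathbb E\sum_\psi\sigma_\psi\ge FN$ for every label and job, with $V$ Haar random.

Exact wrappers have fidelity at least $1-3N/d$. To see this, recall that $p=|\langle y|V|\psi\rangle|^2$ has moments $\mathbb Ep^j=j!/(d(d+1)\cdots(d+j-1))$. Each shot contributes $1-2/(d+1)$ on average. Removing repetitions among $s$ shots loses at most $\binom s2d^2\,\mathbb Ep^3\le3s(s-1)/d$.

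**Theorem 3.** Fix $c\ge1$, let $N\le\mathrm{poly}(n)$, and let $V$ be Haar random.

(a) Against every wrapper of cost $c$ and fidelity $F$, some adversary has accuracy at least $F/c-2^{-\Omega(n)}$.

(b) Against every exact wrapper of cost $c$, some adversary has accuracy at least
$$\frac1{\min(\lfloor c\rfloor,5)}-2^{-\Omega(n)}.$$

(c) If the exact wrapper may first absorb a secret $R_z$ layer into the input of $V$, the bound is $\dfrac4{5\min(\lfloor c\rfloor,4)}-2^{-\Omega(n)}$.

For non-adaptive wrappers, these bounds hold for every PQC.

*Parts (b) and (c) match Theorem 2 at every constant cost.* The proof assigns to each state a *mass*, computable from the transcript, that measures how many calls were spent on it. We show that different classes use nearly orthogonal states, that such states have total mass at most about $q$, and that useful shots require mass.

#### 1) Separation of the classes

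Put $\varepsilon=2^{-n/6}$ and $\eta=5m^22^{-n/12}$. Below, "overlap" means squared absolute inner product. A job is *typical* if its distinct states have pairwise overlap at most $\varepsilon$ and the condition for its class holds:

- *Basis:* no state is $|0^n\rangle$.
- *$R_x$ or $R_y$:* each state has overlap at most $\varepsilon$ with every basis state.
- *Amplitude:* each state has overlap at most $\varepsilon$ with every product state.

An $R_z$ job contains only the state $|0^n\rangle$ and is always typical.

**Lemma 1.** A job of any class is typical with probability at least $1-\eta$. Choose any one typical job from each class, and let $P$ project onto the span of all their distinct states. Summing over these states,
$$\sum_\psi|\psi\rangle\langle\psi|\preceq(1+\eta)P.$$

*Proof.* Outside the $R_z$ class, the average encoded state is $I/d$. Its mean overlap with any fixed or independent state is thus $2^{-n}$.

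The largest overlap of an $R_x$ or $R_y$ state with a basis state is $\prod_i(1+|\cos x_i|)/2$. Its mean is $(1/2+1/\pi)^n\le2^{-n/4}$.

The largest overlap of a Haar state with a product state is at most $\sqrt{\operatorname{tr}\rho^2}$, where $\rho$ is its reduced state on $\lfloor n/2\rfloor$ qubits. The second moment used in Theorem 1 gives $\mathbb E\operatorname{tr}\rho^2=(2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil})/(d+1)$. The mean of this largest overlap is therefore at most $2\cdot2^{-n/4}$.

Markov's inequality and a union bound over at most $m^2$ conditions give the first claim.

By the Bloch vectors in Theorem 1, the overlap of an $R_x$ state with any $R_y$ state is also at most $\prod_i(1+|\cos x_i|)/2$. Every other pair of classes is covered directly by typicality. We thus have at most $5m$ states with pairwise overlap at most $\varepsilon$. Their Gram matrix has norm at most $1+5m\sqrt\varepsilon\le1+\eta$, and it has the same nonzero eigenvalues as the displayed sum. ∎

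#### 2) The mass of a state

Integrals below are over Haar-random $V$. Let $A_\tau(V)$ be the unnormalized state left by the circuits of $\tau$ when they give the outcomes of $\tau$, with all discarded qubits retained. The function $A_\tau$ is determined by $\tau$ alone. Its entries are polynomials of total degree at most $q$ in the entries of $V$ and $\overline V$.

For anti-Hermitian $B$, let $D_Bf(V)=\frac{\mathrm d}{\mathrm dt}f(Ve^{tB})\big|_{t=0}$. Extend this complex-linearly to define $D_M$ for every matrix $M$. For a transcript with $A_\tau\not\equiv0$, the *mass* of $\psi$ is
$$\mu_\tau(\psi)=\frac{\sum_{j=1}^d\int\left(\|D_{|j\rangle\langle\psi|}A_\tau\|^2+\|D_{|\psi\rangle\langle j|}A_\tau\|^2\right)}{d\int\|A_\tau\|^2}.\tag{1}$$
At each $V$, the sum over $j$ is the same for every orthonormal basis. Each term is the squared norm of a linear or antilinear function of $\psi$. Hence $\mu_\tau(\psi)=\langle\psi|\Lambda_\tau|\psi\rangle$ for some $\Lambda_\tau\succeq0$.

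**Lemma 2.** Every projector $P$ of rank $r$ satisfies $\operatorname{tr}(P\Lambda_\tau)\le q+(r^2+1)q^2/d$.

*Proof.* We first show that a polynomial $f$ of degree at most $q$ satisfies
$$\int|D_Mf|^2\le q^2\|M\|^2\int|f|^2,\qquad \sum_{j,l}\int|D_{|j\rangle\langle l|}f|^2\le(qd+q^2)\int|f|^2,\tag{2}$$
where $\|M\|$ is the operator norm.

Right translation acts unitarily on these polynomials. Each monomial is a matrix entry of a tensor product of $t\le q$ factors $V$ or $\overline V$. Every irreducible component therefore occurs in such a tensor product, and it suffices to bound the operators there.

On the tensor product, $D_M$ is a sum of $t$ terms, namely $M$ on each factor $V$ and $-M^T$ on each factor $\overline V$. This gives the first bound. Next expand $\sum_{j,l}D_{|j\rangle\langle l|}^\dagger D_{|j\rangle\langle l|}$:

- Each factor contributes $dI$.
- Each ordered pair of distinct factors of the same type contributes a swap.
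- Each ordered pair of opposite types contributes $-|\Omega\rangle\langle\Omega|$, where $|\Omega\rangle=\sum_j|jj\rangle$.

The sum is at most $(td+t(t-1))I$, which gives the second bound.

Now choose a basis whose first $r$ vectors span the range of $P$, and sum (1) over these vectors. Each matrix unit $|j\rangle\langle l|$ appears at most once, except that the $r^2$ units with $j,l\le r$ appear twice. Apply (2) to each entry of $A_\tau$. ∎

#### 3) Shots require mass

**Lemma 3.** Fix the label, the job and the wrapper's random choices. For each state $\psi$ of the job, with $s=s_\psi$,
$$\mathbb E\,\sigma_\psi\le\mathbb E\min\{\mu_\tau(\psi),s\}+48\,q^3s/\sqrt d.$$

*Proof.* Let $\Psi(V)=\bigoplus_\tau A_\tau(V)$, summed over the transcripts of this deterministic client. Then $\Pr[\tau]=\int\|A_\tau\|^2$. By deferring measurements, $\Psi(V)$ is obtained from a fixed unit vector by fixed isometries and $q$ block-diagonal unitaries with blocks among $I,V,V^\dagger,\overline V,V^T$.

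Fix a set $\mathcal E$ of transcripts and a string $y$. Let $\Phi$ be the projection of $\Psi$ onto the transcripts in $\mathcal E$ for which $y\in O_\psi$. Put
$$z=\langle y|V|\psi\rangle,\qquad h_y=\|\Phi\|^2,\qquad Q_y=\int(d|z|^2-1)h_y.$$
Since $|O_\psi|\le s$,
$$\sum_yQ_y=\mathbb E[1_{\mathcal E}\sigma_\psi],\qquad\sum_y\int h_y\le s\Pr[\mathcal E],\qquad\sum_y\sqrt{h_y}\le\sqrt{ds}.\tag{3}$$

*Integration by parts.* Give the unitary group the metric $\operatorname{Re}\operatorname{tr}(B^\dagger B')$. For $\omega\in\{1,i\}$, let $\xi_\omega=2\operatorname{Re}(\bar\omega z)$, and put $M_y=V^\dagger|y\rangle\langle\psi|$. Since $D_B\xi_\omega=2\operatorname{Re}\operatorname{tr}((\omega M_y)^\dagger B)$, the gradient of $\xi_\omega$ is $\omega M_y-\bar\omega M_y^\dagger$. Let $\partial_\omega$ be differentiation along this vector field. Then
$$\partial_\omega V=\omega|y\rangle\langle\psi|-\bar\omega V|\psi\rangle\langle y|V.$$
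It follows that $\|\partial_\omega V\|\le2$ and $\|\partial_\omega\partial_\nu V\|\le4$ for $\omega,\nu\in\{1,i\}$. The product rule gives
$$\|\partial_\omega\Phi\|\le2q,\qquad\|\partial_\omega\partial_\nu\Phi\|\le4q^2.\tag{4}$$
Also $\partial_\omega z=\omega-\bar\omega z^2$, so
$$\partial_\omega\xi_\nu=2\delta_{\omega\nu}-2\operatorname{Re}(\bar\omega\bar\nu z^2),\qquad\sum_\omega\partial_\omega\xi_\omega=4,\qquad\sum_\omega\xi_\omega^2=4|z|^2.\tag{5}$$

The operator expanded in Lemma 2 is minus the Laplacian of this metric. The case $t=1$ gives $\Delta\xi_\omega=-d\,\xi_\omega$. By Green's identity, every smooth $f$ satisfies
$$\int\partial_\omega f=d\int\xi_\omega f.\tag{6}$$
Apply (6) to $\xi_\omega h_y$ and to $\partial_\omega h_y$, and use (5):
$$4Q_y=\sum_\omega\int\xi_\omega\,\partial_\omega h_y=\frac1d\sum_\omega\int\partial_\omega^2h_y.\tag{7}$$
Put $T_y=\frac12\sum_\omega\int\|\partial_\omega\Phi\|^2$. We have $\partial_\omega^2h_y=2\|\partial_\omega\Phi\|^2+2\operatorname{Re}\langle\Phi,\partial_\omega^2\Phi\rangle$. Hence (3), (4) and (7) give
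$$\left|Q_y-\frac{T_y}d\right|\le e_y:=\frac{4q^2}d\int\sqrt{h_y},\qquad\sum_ye_y\le4q^2\sqrt{s/d}.\tag{8}$$

*The score is at most the mass.* Enlarge the projection to all of $\mathcal E$ and apply the parallelogram law:
$$T_y\le\sum_{\tau\in\mathcal E}\int\left(\|D_{M_y}A_\tau\|^2+\|D_{M_y^\dagger}A_\tau\|^2\right).$$
Here $M_y$ is evaluated at the point of integration. At each $V$, the vectors $V^\dagger|y\rangle$ form an orthonormal basis, so summing over $y$ gives the numerator of (1). With (8),
$$\mathbb E[1_{\mathcal E}\sigma_\psi]\le\mathbb E[1_{\mathcal E}\mu_\tau(\psi)]+4q^2\sqrt{s/d}.\tag{9}$$

*The score is at most one per string.* This step is the analogue of the bounds in [16], [17]. Put
$$G=\tfrac12\sum_\omega\xi_\omega\partial_\omega\Phi,\qquad g_{\omega\nu}=\operatorname{Re}\langle\partial_\omega\Phi,\partial_\nu\Phi\rangle.$$
By (7), $\int\operatorname{Re}\langle\Phi,G\rangle=Q_y$. By (4), $|g_{\omega\nu}|\le4q^2$ and $|\partial_\omega g_{\omega\nu}|\le16q^3$. Using (6), (5) and $\int|z|^2=1/d$,
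$$
\begin{aligned}
\int\|G\|^2&=\frac1{4d}\sum_{\omega,\nu}\int\left((\partial_\omega\xi_\nu)g_{\omega\nu}+\xi_\nu\,\partial_\omega g_{\omega\nu}\right)\\
&\le\frac{T_y}d+\frac1d\int\left(8q^2|z|^2+32q^3|z|\right)\le\frac{T_y}d+\frac{40q^3}{d^{3/2}}.
\end{aligned}
$$
Together with (8), this gives
$$0\le\int\|\Phi-G\|^2\le\int h_y-Q_y+e_y+40q^3d^{-3/2}.$$
Summing over $y$ and using (3),
$$\mathbb E[1_{\mathcal E}\sigma_\psi]\le s\Pr[\mathcal E]+4q^2\sqrt{s/d}+40q^3/\sqrt d.\tag{10}$$

Apply (9) to $\mathcal E=\{\tau:\mu_\tau(\psi)\le s\}$, apply (10) to its complement, and add. ∎

#### 4) Proof of Theorem 3

For each class $b$, the adversary computes
$$f_b(\tau)=\sup_{\text{typical jobs of class }b}\ \frac1N\sum_\psi\min\{\mu_\tau(\psi),s_\psi\}\ \in[0,1].$$
Lemmas 1 and 2, with $r\le5m$, show that every transcript satisfies
$$\sum_bf_b(\tau)\le c':=(1+\eta)\,c\,(1+26m^2q/d).\tag{11}$$
The real job takes part in the supremum defining $f_a$ whenever it is typical. Lemmas 1 and 3 therefore give, for every label $a$,
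$$\mathbb E[f_a(\tau)\mid a]\ge F':=F-\eta-48q^3/\sqrt d.\tag{12}$$
Both $c'-c$ and $F-F'$ are $2^{-\Omega(n)}$.

(a) Output $b$ with probability $f_b/c'$, and guess arbitrarily with the remaining probability. This is possible by (11), and it succeeds with probability at least $F'/c'$ by (12).

(b) Let $k=\lfloor c\rfloor$. For $k\ge5$, guess uniformly. Otherwise, guess uniformly among the $k$ classes with the largest $f_b$. For large $n$ we have $c'<k+1$. If the true class is not among these $k$, then (11) forces $f_a\le c'/(k+1)$. By Markov's inequality for $1-f_a$, this has probability at most
$$\frac{1-F'}{1-c'/(k+1)}.$$
This is $2^{-\Omega(n)}$, because an exact wrapper has $F\ge1-3N/d$.

(c) Let $L$ be the secret layer. The client is now a wrapper for $VL$ with states $L^\dagger\psi$. For each fixed label, job and choice of randomness, $VL$ is Haar random, so Lemma 3 applies. Merge $R_x$ and $R_y$ into one class, and enlarge each set of typical jobs by all its images under $R_z$ layers. These layers preserve overlaps within a job, the set of product states, and each basis state up to phase. Lemma 1 therefore holds for the four classes. The argument of (b) finds the merged class with probability at least $1/\min(\lfloor c\rfloor,4)-2^{-\Omega(n)}$ for every label. Choosing between $R_x$ and $R_y$ by a coin flip multiplies this bound by $(3+2\cdot\frac12)/5=4/5$.

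Finally, the adversary uses only $\tau$. The circuits of a non-adaptive wrapper, with calls marked, do not depend on $V$. The adversary can discard the real outcomes and simulate new ones with its own Haar-random unitary. The bounds then hold whatever the real PQC is. ∎

### D. Expectation-Value Readout

Many QNNs use only Pauli-$Z$ averages of their shots. For shallow wrappers, this weaker requirement gives no saving at integer costs.

**Proposition 4.** Let $c$ and $N$ be as in Theorem 3. Consider a non-adaptive wrapper of cost $c$ in which each shot makes one uncontrolled call to $V$. Suppose that, for every $V$ and each state $\psi$ of its job, it returns only an unbiased estimate of $\langle\psi|V^\dagger Z_1V|\psi\rangle$ with variance at most $1/s_\psi$. Then, for every PQC, some adversary has accuracy at least $1/c-2^{-\Omega(n)}$.

*Proof.* Let $\rho_j$ be the reduced state entering the $j$th call, and put $\Lambda=\sum_j\rho_j$. The adversary can compute $\Lambda$, which does not depend on $V$, and $\operatorname{tr}\Lambda\le q$.

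Fix a job, a state $\psi$ with $s=s_\psi$, and a unit vector $\phi\perp\psi$. Choose $V$ with $V\psi=|+\rangle|0^{n-1}\rangle$ and $V\phi=|-\rangle|0^{n-1}\rangle$. Put $B=|\phi\rangle\langle\psi|-|\psi\rangle\langle\phi|$. Under $Ve^{tB}$, the estimate has mean $\sin2t$.

Let $p_t$ be the joint density of the wrapper's random choices and the outcomes under $Ve^{tB}$. Put $w_j=\langle\psi|\rho_j|\psi\rangle+\langle\phi|\rho_j|\phi\rangle$ and $w=\mathbb E\sum_jw_j$. Measurement cannot decrease quantum fidelity, so for small $t>0$,
$$\langle\sqrt{p_0},\sqrt{p_t}\rangle\ge\mathbb E\prod_j|\operatorname{tr}(\rho_je^{tB})|\ge\mathbb E\prod_j\big(1-(1-\cos t)w_j\big)\ge1-t^2w/2.$$
Thus $\|\sqrt{p_t}-\sqrt{p_0}\|\le t\sqrt w$. Factor $p_t-p_0=(\sqrt{p_t}-\sqrt{p_0})(\sqrt{p_t}+\sqrt{p_0})$ and apply Cauchy–Schwarz to the difference of the means:
$$\sin2t\le t\sqrt w\left(\sqrt{1/s}+\sqrt{1/s+\sin^22t}\right).$$
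Letting $t\to0$ gives the Cramér–Rao bound $w\ge s$. Averaging $\phi$ over an orthonormal basis of $\psi^\perp$ gives $\mathbb E\langle\psi|\Lambda|\psi\rangle\ge s-q/(d-1)$.

Now let $f_b$ be the supremum of $\frac1N\sum_\psi\langle\psi|\Lambda|\psi\rangle$ over typical jobs of class $b$. Lemma 1 gives $\sum_bf_b\le(1+\eta)c$ and $\mathbb E[f_a\mid a]\ge1-\eta-mc/(d-1)$. Guess as in Theorem 3(a). ∎

### E. Scope

The simulated attack and the defense are valid for every number of qubits, under the input distributions of Section II. For other data, the user must be able to sample realistic decoys.

The lower bounds are asymptotic, and their error terms say nothing at 3 to 14 qubits. Some restriction on size is necessary, since a user with enough shots can learn $V$ by tomography and submit nothing that depends on its data. The lower-bound adversary is computationally unbounded. Theorem 3 does not cover defenses that cut or rewrite the PQC, and it does not rule out computational security such as that of [9]. Rewriting that preserves the unitary is defeated efficiently by Theorem 1.

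## VI. Conclusion

Unitary-preserving obfuscation cannot hide a QNN's encoding once the provider holds two circuits with the same PQC. The encoding is then identified with probability 1, compared with the earlier ≈95% without a defense and ≈42% with one. Decoy jobs bring every adversary down to the chance level of 20% without deepening the user's circuits. They need five times the executions, or four with folding. For large circuits, no exact defense that calls the PQC as a subroutine does better at any constant budget, beyond exponentially small terms.
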